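\documentclass[a4paper,11pt]{article}

\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[small]{titlesec}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title{On hopfian rings with non-hopfian polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every field is contained in a hopfian integral domain $R$ for which the polynomial ring $R[x]$ is not hopfian. This answers a question of Varadarajan. There are also counterexamples among reduced commutative rings of Krull dimension $2$, and among finitely generated non-commutative rings. Hopficity can likewise be lost on passing to power series or to $2\times 2$ matrices.
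\end{abstract}

\section{Introduction and the main result}
\label{sec_intro}

A ring is called \emph{hopfian} when all its surjective ring endomorphisms are injective. The kernels of the powers of a surjective, non-injective endomorphism form a strictly increasing chain, so noetherian rings are hopfian. It is natural to ask which properties of noetherian rings survive under this weaker finiteness condition, and the first candidate is Hilbert's basis theorem.

Hopfian rings were studied by Hiremath \cite{Hiremath} and by Varadarajan \cite{Var}; for a later account see \cite{RS}. Varadarajan showed that the basis theorem does have an analogue for hopfian \emph{modules}, and asked about rings:
\begin{quote}
\textit{If a ring $R$ is hopfian, must the polynomial ring $R[x]$ be hopfian?}
\end{quote}
The converse is clear, since an endomorphism of $R$ can be applied to coefficients. The results obtained so far have been affirmative. Varadarajan settled the case of boolean rings, and Tripathi \cite{Tripathi} that of rings satisfying an identity $a^n=a$ with $n>1$. The most general result we know is due to Dhorajia and Mukherjee \cite{DM}, who record the commutative case of the question as their Problem 1.1. They prove that the answer is yes for commutative reduced rings which are clean (each element is the sum of a unit and an idempotent), and in particular for reduced local rings. We know of no earlier counterexample, commutative or otherwise.

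Our approach comes from semigroup theory. Maltcev and Ru\v{s}kuc \cite[Section 2]{MR} arrange infinitely many copies of one finite semigroup in a chain, with the multiplication recording their order. Hopficity then depends on whether the chain can be shifted along itself, and this is decided at its end. Their semigroup is hopfian, but adjoining an identity makes the shift possible. We build similar chains of rings. The first link differs from the others, and so obstructs the shift, but the difference disappears once an indeterminate is adjoined. This leads to the following.

\begin{mainthm}
For every field $k$ there is an integrally closed commutative domain $R$ containing $k$ such that $R$ is hopfian and $R[x]$ is not.
\end{mainthm}

Further examples show that:
\begin{itemize}[topsep=2mm,itemsep=1mm]
\item the answer is also negative for commutative reduced rings of Krull dimension $2$;
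\item it is negative for finitely generated non-commutative rings;
\item hopficity may survive the adjunction of any prescribed number of indeterminates and be destroyed by the next one; and
\item hopficity passes neither from $R$ to $R[[x]]$ nor from $R$ to $M_2(R)$.
\end{itemize}

Section \ref{sec_introex} introduces the two kinds of link, and assembles them into the two-dimensional example. In Section \ref{sec_towers} we assemble links without creating zero divisors, and study the quotients of the resulting rings. The Main Theorem is deduced in Section \ref{sec_proof}. The remaining examples occupy Sections \ref{sec_fg} and \ref{sec_more}, and Section \ref{sec_remarks} lists some questions.

All rings have an identity, preserved by homomorphisms. Even for algebras over a field, hopficity refers to all ring endomorphisms. Domains are commutative, and dimension means Krull dimension.

\section{An introductory example}
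\label{sec_introex}

We first need two non-isomorphic rings with isomorphic polynomial rings. Such pairs go back to Hochster \cite{Hochster}. Ours is a variant of Danielewski's surfaces; see \cite{Fieseler}, and \cite{Crachiola,MJP} for related examples. We require an isomorphism with an additional property, over an arbitrary field, so we give the proofs in full.

Fix a field $k$. In $k[t,t^{-1}]$ put $s=t-1$ and $u=1+s^6$, and define
\begin{equation}
\label{eqCD}
\begin{aligned}
C&=k[t,t^{-1},v,w]/\bigl(s^7w-v(v-1)\bigr),\\
D&=k[t,t^{-1},v,w]/\bigl(s^7w-v(v-u)\bigr).
\end{aligned}
\end{equation}
Each has a $k$-algebra homomorphism $\eps$ onto $k$, given by $t\mapsto 1$, $v\mapsto 0$, $w\mapsto 0$. We also write $\eps$ for the induced maps from $C[x]$ and $D[x]$ to $k[x]$. Tensor products are over $k$ unless indicated otherwise.

\begin{lemma}
\label{lem_noniso}
For every field $K\supseteq k$, the rings $K\otimes C$ and $K\otimes D$ are integrally closed domains of dimension $2$, and they are not isomorphic as rings.
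\end{lemma}

\begin{proof}
Let $E=K[t,t^{-1}]$, let $e\in\{1,u\}$, and let $S=E[v,w]/(s^7w-v(v-e))$. Up to sign the relation is monic and quadratic in $v$, so $S$ is a free $E$-module with basis
\[
1,\ v,\ w,\ vw,\ w^2,\ vw^2,\ \dots
\]
Hence $S$ embeds in $S[s^{-1}]=E[s^{-1}][v]$, and is a domain of dimension $2$. The partial derivatives of the relation with respect to $w$ and $v$ are $s^7$ and $e-2v$, and $(e-2v)^2\equiv 1$ modulo $sS$. So $S$ is smooth over $K$, and therefore integrally closed.

As polynomials in $v$ over $E[s^{-1}]$, the basis elements have degrees $0,1,2,\dots$. Thus the elements of $S$ of degree at most $0$, $1$ and $2$ form the modules $E$, $E\oplus Ev$ and $E\oplus Ev\oplus Ew$ respectively. In particular the units of $S$ are those of $E$, namely the elements $ct^n$ with $c\in K^\times$ and $n\in\Z$. They generate $E$ as a ring.

Suppose that $\theta:K\otimes C\to K\otimes D$ is a ring isomorphism. Then $\theta(E)=E$. On inverting the non-zero elements of $E$, we obtain an automorphism of $K(t)[v]$ which maps $K(t)$ onto itself, and hence preserves degrees. It follows that
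\[
\theta(v)=\alpha v+\beta,\qquad \theta(w)\in\gamma w+Ev+E,
\]
where $\alpha,\gamma\in E^\times$ and $\beta\in E$. Apply $\theta$ to the relation of $C$, and use $v^2=s^7w+uv$ in $D$:
\[
\theta(s^7)\,\theta(w)=\alpha^2s^7w+\alpha(\alpha u+2\beta-1)v+\beta(\beta-1).
\]
The coefficients of $w$ show that $\theta(s^7)\in s^7E$. Hence the other two coefficients on the right also lie in $s^7E$. Since $s$ is prime in $E$, we get $\beta\equiv 0$ or $\beta\equiv 1$, and then $\alpha u\equiv\pm1$, modulo $s^7$. Therefore $u\equiv ct^n \pmod{s^7}$ for some $c\in K^\times$ and $n\in\Z$. Putting $t=1$ gives $c=1$, and so $t^n-1$ has a zero of order exactly $6$ at $t=1$. In particular $n\neq 0$. But then the order of this zero is $1$ in characteristic $0$, and is a power of $p$ in characteristic $p$. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem_iso}
There is a $k$-algebra isomorphism $\eta:C[x]\to D[x]$ with $\eps\eta=\eps$.
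\end{lemma}

\begin{proof}
Let $E=k[t,t^{-1}]$, and regard $C[x]$ and $D[x]$ as subrings of $E[s^{-1}][v,x]$. Let $\eta$ be the $E[s^{-1}]$-algebra automorphism of this ring which sends $v$ and $x$ to
\[
v'=(1-s^6)v-s^8x,\qquad x'=s^4v+ux.
\]
This substitution has determinant $1$, so $E[v',x']=E[v,x]$; moreover $v=uv'+s^8x'$. We have
\begin{alignat*}{2}
D[x]&=E[v,x,w],&\qquad w&=v(v-u)/s^7,\\
\eta(C[x])&=E[v,x,w'],& w'&=v'(v'-1)/s^7,
\end{alignat*}
and substituting for $v$ gives
\begin{equation}
\label{eqw}
w=u^2w'+su(2v'-1)x'+s^9x'^2.
\end{equation}
Thus $w\in\eta(C[x])$. Conversely, $D[x]$ contains $s^7w'$, and by \eqref{eqw} it contains $u^2w'$. Since $s^7$ and $u^2$ generate the unit ideal of $E$, it contains $w'$. Hence $\eta(C[x])=D[x]$. Finally, in $D[x]$ we have $\eps(v')=0$ and $\eps(x')=x$, and \eqref{eqw} yields $\eps(w')=0$.
\end{proof}

We now glue infinitely many surfaces into a chain, each meeting the next in one point. Let $\eps':C\to k$ be given by $t\mapsto1$, $v\mapsto 1$, $w\mapsto 0$. For $S\in\{C,D\}$ let $\Gamma(S)$ be the ring of all sequences
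\[
(f_0,f_1,f_2,\dots)\in S\times C\times C\times\cdots
\]
which satisfy $\eps(f_i)=\eps'(f_{i+1})$ for all $i\geq 0$, and are eventually constant with value in~$k$.

\begin{prop}
\label{prop_chain}
The ring $\Gamma(D)$ is reduced, has dimension $2$, and is hopfian. The ring $\Gamma(D)[x]$ is not hopfian.
\end{prop}

\begin{proof}
\textit{The primes of $\Gamma(D)$.}
The ring is reduced, being a subring of a product of domains. It projects onto each factor, since any entry can be extended by constants on both sides. Let $\fp_i$ be the kernel of the $i$th projection. These primes are distinct, as the sequences with a single non-zero entry $s$ show.

The eventually zero sequences form a maximal ideal $\mathfrak m$. A prime other than $\mathfrak m$ omits some $f\in\mathfrak m$. Since $f\fp_0\cdots\fp_n=0$ for large $n$, it contains some $\fp_i$. So $\Gamma(D)$ has dimension $2$, and the $\fp_i$ are precisely the primes with two-dimensional quotient.

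The ideal $\fp_i+\fp_{i+1}$ is proper, since all its members satisfy $\eps(f_i)=0$. If $j\geq i+2$, let $f=(1,\dots,1,v,0,0,\dots)$ with $v$ in position $i+1$. Then $f\in\fp_j$ and $1-f\in\fp_i$, so $\fp_i+\fp_j$ is the whole ring.
\medskip

\textit{$\Gamma(D)$ is hopfian.}
A surjective endomorphism $\phi$ induces isomorphisms $\Gamma(D)/\phi^{-1}(\fp_i)\cong\Gamma(D)/\fp_i$. Hence $\phi^{-1}(\fp_i)=\fp_{h(i)}$ for some injective function $h$. Lemma \ref{lem_noniso} forces $h(0)=0$. The ideal $\fp_{h(i)}+\fp_{h(i+1)}$ lies in $\phi^{-1}(\fp_i+\fp_{i+1})$, so it is proper, and $h(i+1)=h(i)\pm1$. By induction $h$ is the identity, and $\ker\phi\subseteq\bigcap_i\fp_i=0$.
\medskip

\textit{$\Gamma(D)[x]$ is not hopfian.}
Deleting the entry $f_0$ is a surjective, non-injective endomorphism of $\Gamma(C)$, so $\Gamma(C)[x]$ is not hopfian. Now $\Gamma(S)[x]$ is the ring of sequences in $S[x]\times C[x]\times\cdots$ which satisfy $\eps(f_i)=\eps'(f_{i+1})$ and are eventually constant with value in $k[x]$. The entry $f_0$ is constrained only through $\eps(f_0)$. Applying $\eta$ to this entry therefore gives an isomorphism $\Gamma(C)[x]\to\Gamma(D)[x]$.
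\end{proof}

\section{Towers and their quotients}
\label{sec_towers}

In a domain, the order of the links cannot be recorded by irreducible components. We record it by absorption instead, as in \cite{MR}. For rings this amounts to iterating the classical `$D+M$' construction, for which see \cite{BR}.

By a \emph{block} we mean a finitely generated commutative $k$-algebra $S$ of positive dimension, together with a $k$-algebra homomorphism $\eps:S\to k$, such that $K\otimes S$ is an integrally closed domain for every field $K\supseteq k$. In this section $C$ and $D$ are arbitrary blocks of the same dimension $d$.

Let $S_0=D$, and let $S_1,S_2,\dots$ be copies of $C$. The tensor product of a block with a domain over $k$ is a domain, so $S_i\otimes S_{i+1}\otimes\cdots$ has a field of fractions $K_i$. We have $K_0\supset K_1\supset\cdots$, and shifting the tensor factors identifies $K_i$ with $K_1$ for every $i\geq1$. Put
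\[
B_i=K_{i+1}\otimes S_i,\qquad I_i=K_{i+1}\otimes\ker(\eps:S_i\to k).
\]
Then $B_i$ is a finitely generated $K_{i+1}$-algebra, and an integrally closed domain of dimension $d$ with field of fractions $K_i$. Moreover $I_i$ is a non-zero ideal of $B_i$, and $B_i=I_i\oplus K_{i+1}$. Since $I_j\subseteq K_{i+1}$ for $j>i$, the sum of $k$ and all the $I_i$ is direct, and
\begin{equation}
\label{eqabsorb}
I_iI_j\subseteq I_i\quad(i\leq j),\qquad fI_i=I_i\quad(0\neq f\in K_{i+1}).
\end{equation}
So we can define subrings of $K_0$ by
\[
R_j=k\oplus I_j\oplus I_{j+1}\oplus\cdots\qquad(j\geq0).
\]
Note that $R_j=I_j\oplus R_{j+1}\subseteq B_j$. We call $R_0$ the \emph{tower} $T(D,C)$. It contains $D$, and it has ideals
\[
P_j=I_0\oplus\dots\oplus I_{j-1},\qquad\text{with}\quad R_0/P_j\cong R_j\cong T(C,C)\quad(j\geq 1).
\]
In particular, when $D=C$ we obtain a surjective $k$-algebra endomorphism of $T(C,C)$ with kernel $I_0$, which we call the \emph{shift}.

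The next result is the main step towards all the remaining examples.

\begin{thm}
\label{thm_tower}
Let $R=T(D,C)$, and let $X$ be a finite, possibly empty, set of indeterminates. Suppose that $P$ is a non-zero ideal of $R[X]$ with $R[X]/P\cong R[X]$. Then $P=P_j[X]$ for some $j\geq1$, and the rings $(K_1\otimes C)[X]$ and $(K_1\otimes D)[X]$ are isomorphic.
\end{thm}

\begin{proof}
Let $n=|X|$. For a domain $S$ define the isomorphism invariant
\[
\gd S=\min\{\dim S[f^{-1}] : 0\neq f\in S\}.
\]
The rings $R_j[X]\subseteq B_j[X]$ share the ideal $I_j[X]$, and so
\begin{equation}
\label{eqloc}
R_j[X][f^{-1}]=B_j[X][f^{-1}]\qquad(0\neq f\in I_j[X]).
\end{equation}
The right-hand side is a finitely generated domain over the field $K_{j+1}$, of dimension $d+n$.

\begin{claim}
\label{cl1}
We have $\gd R[X]=d+n$.
\end{claim}

\begin{proof}
Take $0\neq f\in I_0$. By \eqref{eqloc}, $R[X][f^{-1}]$ has dimension $d+n$. For any non-zero $g\in R[X]$ we have $0\neq fg\in I_0[X]$, and hence
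\[
\dim R[X][g^{-1}]\geq\dim R[X][(fg)^{-1}]=d+n.\qedhere
\]
\end{proof}

\begin{claim}
\label{cl2}
We have $P=P_j[X]$ for some $j\geq 1$.
\end{claim}

\begin{proof}
The quotient $R[X]/P$ is a domain, and $\gd(R[X]/P)=d+n$ by Claim \ref{cl1}. If $P$ contained every $I_j$, this quotient would be an image of $k[X]$, and would have dimension at most $n<d+n$. So there is a least $j$ with $I_j\not\subseteq P$. Then $P=P_j[X]\oplus P'$, where $P'=P\cap R_j[X]$, and $R[X]/P\cong R_j[X]/P'$.

Choose $f\in I_j\setminus P$. If $P'\neq0$, then by \eqref{eqloc} the ring $(R_j[X]/P')[f^{-1}]$ is a proper quotient of a domain of dimension $d+n$. Its dimension is less than $d+n$, a contradiction. Hence $P=P_j[X]$, and $j\geq1$ because $P\neq0$.
\end{proof}

Recall that the \emph{complete integral closure} of a domain $S$ consists of those $z$ in its field of fractions for which some non-zero $f\in S$ satisfies $fz^m\in S$ for all $m\geq0$.

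\begin{claim}
\label{cl3}
For every $j\geq0$, the complete integral closure of $R_j[X]$ is $B_j[X]$.
\end{claim}

\begin{proof}
By \eqref{eqloc} the two rings have the same field of fractions. If $z\in B_j[X]$, any non-zero $f\in I_j$ has the required property. Conversely, if $f\neq 0$ and all $fz^m$ lie in $R_j[X]$, then $B_j[X][z]\subseteq f^{-1}B_j[X]$. As $B_j[X]$ is noetherian, $z$ is integral over it. As $B_j[X]$ is integrally closed, it contains $z$.
\end{proof}

By Claim \ref{cl2} we have $R_j[X]\cong R_0[X]$ with $j\geq1$, and Claim \ref{cl3} now gives $B_j[X]\cong B_0[X]$. Since $B_j\cong K_1\otimes C$ and $B_0=K_1\otimes D$, the theorem follows.
\end{proof}

In the opposite direction we have the following.

\begin{lemma}
\label{lem_shift}
Suppose that $\eta:C[X]\to D[X]$ is a $k$-algebra isomorphism with $\eps\eta=\eps$. Then $1\otimes\eta:K_1\otimes C[X]\to K_1\otimes D[X]$ restricts to an isomorphism $T(C,C)[X]\to T(D,C)[X]$. In particular, $T(D,C)[X]$ is not hopfian.
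\end{lemma}

\begin{proof}
The rings $R_1\subseteq K_1$ are the same for both towers. For $S\in\{C,D\}$, the ring $T(S,C)[X]$ is the preimage of $R_1[X]$ under $1\otimes\eps:K_1\otimes S[X]\to K_1[X]$. This proves the first assertion. The second follows by applying the shift to coefficients.
\end{proof}

\begin{lemma}
\label{lem_normal}
The domain $T(D,C)$ is integrally closed.
\end{lemma}

\begin{proof}
For $j\leq m$ let $F_{j,m}$ be the field of fractions of $S_j\otimes\dots\otimes S_{m-1}$, with $F_{m,m}=k$. Since $K_0=\bigcup_m F_{0,m}$, it suffices to show that every $z\in F_{j,m}$ which is integral over $R_j$ lies in $R_j$. We use induction on $m-j$, the case $m=j$ being clear.

Let $m>j$. Then $z\in B_j$, because $B_j$ is integrally closed. Now $B_j$ is a free module over $F_{j+1,m}\otimes S_j$, with a basis containing $1$, and $z$ is a quotient of two elements of this subring. Comparing coordinates gives $z\in F_{j+1,m}\otimes S_j$. So $z'=(1\otimes\eps)(z)$ lies in $F_{j+1,m}$. It is integral over $(1\otimes\eps)(R_j)=R_{j+1}$, and hence belongs to $R_{j+1}$ by induction. As $z-z'\in I_j$, we get $z\in R_j$.
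\end{proof}

\section{The proof of the Main Theorem}
\label{sec_proof}

Let $C$ and $D$ be the algebras \eqref{eqCD}. By Lemma \ref{lem_noniso} they are blocks of dimension $2$. Put $R=T(D,C)$. This is a domain containing $k$, and it is integrally closed by Lemma~\ref{lem_normal}.

If some surjective endomorphism of $R$ had a non-zero kernel, Theorem \ref{thm_tower} with $X=\emptyset$ would give $K_1\otimes C\cong K_1\otimes D$. This is excluded by Lemma \ref{lem_noniso}, so $R$ is hopfian. On the other hand, Lemma \ref{lem_iso} supplies the hypothesis of Lemma \ref{lem_shift} for $X=\{x\}$, so $R[x]$ is not hopfian. \qed

\section{A finitely generated example}
\label{sec_fg}

For the extensions of semigroups considered in \cite{MR}, finite generation is enough to make hopficity pass upwards. Here we show that for polynomial extensions it is not; see Theorem \ref{thm_fg}.

We realise our towers as centres of finitely generated algebras. The construction combines two familiar devices: storing countably many elements in one infinite matrix, and the prefixing operators that underlie the algebras of Leavitt \cite{Leavitt} and Cuntz \cite{Cuntz}.

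Let $k$ be finite or countable, let $C$ and $D$ be as in \eqref{eqCD}, let $S\in\{C,D\}$, and put $R=T(S,C)$. The set $Y=\{s,\ t^{-1}-1,\ v,\ w\}$ generates $S$ as a $k$-algebra and $\ker\eps$ as an ideal. For $y\in Y$ let $y_i$ be the element of $S_i$ with the same name. Enumerate $K_1$ as $\{\kappa_{0j}:j\in\Z\}$, and let $\kappa_{ij}$ be the image of $\kappa_{0j}$ under the identification of $K_1$ with $K_{i+1}$. Define functions $\delta_y:\Z^2\to R$ by
\[
\delta_y(i,j)=\begin{cases}\kappa_{ij}y_i&\text{if } i\geq0,\\ 0&\text{if } i<0.\end{cases}
\]
Their values generate $R$ as a $k$-algebra. Let $\chi$ be the characteristic function of $\{0\}\times\Z$.

Let $\Omega$ be the set of right-infinite words over the alphabet $\Z^2$, and let $V$ be the free $R$-module with basis $\Omega$. For $h\in\Z^2$ and $\delta:\Z^2\to R$ define endomorphisms of $V$ as follows, where $g\in\Z^2$, $\omega\in\Omega$ and $o=(0,0)$:
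\begin{gather*}
a_h:g\omega\mapsto(g+h)\omega,\qquad m_\delta:g\omega\mapsto\delta(g)\cdot g\omega,\\
b:\omega\mapsto o\omega,\qquad
b^*:g\omega\mapsto\begin{cases}\omega&\text{if } g=o,\\0&\text{otherwise.}\end{cases}
\end{gather*}
Let $\Lambda(S)$ be the $k$-subalgebra of $\End_R(V)$ generated by the eleven elements
\[
a_{(\pm1,0)},\quad a_{(0,\pm1)},\quad b,\quad b^*,\quad m_\chi,\quad m_{\delta_y}\ (y\in Y).
\]
It contains $b_g=a_gb$ and $b_g^*=b^*a_{-g}$. For a finite word $\alpha=g_1\cdots g_n$ put $b_\alpha=b_{g_1}\cdots b_{g_n}$ and $b_\alpha^*=b_{g_n}^*\cdots b_{g_1}^*$. Thus $b_\alpha$ attaches the prefix $\alpha$, while $b_\alpha^*$ removes it, sending words without this prefix to $0$. Since $b_g^*m_\delta b_g$ is the scalar $\delta(g)$, the algebra $\Lambda(S)$ contains $R$ as a central subring.

\begin{lemma}
\label{lem_compress}
Let $\lambda\in\Lambda(S)$.
\begin{enumerate}[label=\textup{(\roman*)},topsep=2mm,itemsep=1mm]
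\item\label{ci} There are $p,q\in\Lambda(S)$ with $pq=1$ and $p\lambda q\in R$.
\item\label{cii} If $\lambda\neq0$, there are $p,q\in\Lambda(S)$ with $0\neq p\lambda q\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\lambda$ as a linear combination of products of at most $n$ generators, and let $\alpha$ be a word of length $n$. The relations $a_hb_g=b_{g+h}$, $m_\delta b_g=\delta(g)b_g$ and $b^*b_g\in\{0,1\}$ show that
\[
\lambda b_\alpha=\sum_{\beta\in W}r_\beta b_\beta\qquad(r_\beta\in R)
\]
for some finite set $W$ of words. Allowing zero coefficients, we may assume that $\alpha\in W$. Choose a letter $g$ occurring in no member of $W$. Then none of the words $\beta g$ $(\beta\in W)$ is a prefix of another, and so
\[
b_{\beta g}^*\,\lambda\, b_{\alpha g}=r_\beta\qquad(\beta\in W).
\]
Taking $\beta=\alpha$ proves \ref{ci}. If $\lambda\neq0$, we can choose $\alpha$ with $\lambda b_\alpha\neq0$, and then $\beta$ with $r_\beta\neq0$. This proves \ref{cii}.
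\end{proof}

\begin{lemma}
\label{lem_LD}
The ring $\Lambda(D)$ is hopfian.
\end{lemma}

\begin{proof}
If $\lambda$ is central and $pq=1$, then $p\lambda q=\lambda$. So by Lemma \ref{lem_compress}\ref{ci} the centre of $\Lambda(D)$ is $R=T(D,C)$. A surjective endomorphism $\phi$ maps the centre into itself. Given $r\in R$, write $r=\phi(\lambda)$ and choose $p,q$ as in Lemma \ref{lem_compress}\ref{ci}. Then
\[
r=\phi(p)\,r\,\phi(q)=\phi(p\lambda q)\in\phi(R).
\]
Thus $\phi(R)=R$. Since $R$ is hopfian by Section \ref{sec_proof}, we have $R\cap\ker\phi=0$. Now Lemma \ref{lem_compress}\ref{cii} gives $\ker\phi=0$.
\end{proof}

In the next two proofs we view endomorphisms of $V$ as matrices with finitely many non-zero entries in each column. Applying a ring homomorphism to every entry gives a homomorphism between rings of such matrices.

\begin{lemma}
\label{lem_LC}
The ring $\Lambda(C)$ is not hopfian.
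\end{lemma}

\begin{proof}
The shift of $T(C,C)$ sends $\delta_y(i,j)$ to $\delta_y(i-1,j)$ for all $i,j\in\Z$. Applied to entries, it sends $m_{\delta_y}$ to $a_{(1,0)}m_{\delta_y}a_{(-1,0)}$. It fixes the other generators, whose entries are $0$ and $1$. Hence it maps $\Lambda(C)$ onto itself, and its kernel contains $I_0$.
\end{proof}

\begin{lemma}
\label{lem_Liso}
The rings $\Lambda(C)[x]$ and $\Lambda(D)[x]$ are isomorphic.
\end{lemma}

\begin{proof}
Identify $\Lambda(S)[x]$ with the ring of matrices over $T(S,C)[x]$ generated by $\Lambda(S)$ and the scalar $x$. It contains all scalars from $S[x]$. Let $\eta$ be as in Lemma \ref{lem_iso}, and let $\theta$ apply the isomorphism $1\otimes\eta$ of Lemma \ref{lem_shift} to entries. We check that $\theta$ sends each generator of $\Lambda(C)[x]$ into $\Lambda(D)[x]$.

This is clear for matrices with entries $0$ and $1$, and the scalar $x$ is sent to the scalar $\eta(x)\in D[x]$. Now let $y\in Y$. Since $\eps\eta(y)=0$, we can write $\eta(y)=\sum_{z\in Y}f_zz$ with $f_z\in D[x]$. As $1\otimes\eta$ is $K_1$-linear, it fixes $\delta_y(i,j)$ for $i\neq0$, and sends $\delta_y(0,j)$ to $\sum_z f_z\delta_z(0,j)$. Therefore
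\[
\theta(m_{\delta_y})=(1-m_\chi)m_{\delta_y}+\sum_{z\in Y}f_z\,m_\chi m_{\delta_z}\in\Lambda(D)[x].
\]
The same argument applies to $\eta^{-1}$, so $\theta$ restricts to the required isomorphism.
\end{proof}

\begin{thm}
\label{thm_fg}
Over every finite or countable field there is a finitely generated algebra $\Lambda$ such that $\Lambda$ is hopfian and $\Lambda[x]$ is not. In particular, there is a finitely generated ring with these properties.
\end{thm}

\begin{proof}
Take $\Lambda=\Lambda(D)$ and combine Lemmas \ref{lem_LD}, \ref{lem_LC} and \ref{lem_Liso}. For the last assertion let the field be finite.
\end{proof}

\section{Three concluding examples}
\label{sec_more}

In this section $k=\Q$, and the shift is obstructed by a vector bundle. For $m\geq2$ let
\[
O_m=\Q[z_1,\dots,z_m]/(z_1^2+\dots+z_m^2-1),\qquad z=(z_1,\dots,z_m),
\]
and let $\eps$ be evaluation at $(1,0,\dots,0)$. The sphere is smooth and geometrically irreducible. Hence $O_m$ is a block, and so is the symmetric algebra of any finitely generated projective $O_m$-module, with $\eps$ vanishing in positive degrees.

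In each tower below, $C$ is $O_m$ or a polynomial ring over it. By stereographic projection, $K_1$ is then purely transcendental of countable degree over $\Q$. We fix an embedding $K_1\subseteq\mathbb R$, so that elements of $K_1\otimes O_m$ become continuous functions on the real sphere of dimension $m-1$.

The first example adapts Hochster's argument from \cite{Hochster}. It uses the theorem of Bott--Milnor and Kervaire \cite{BM,Kervaire} that no sphere of dimension greater than $7$ is parallelisable.

\begin{prop}
\label{prop_n}
For every $n\geq0$ there is a domain $R$ such that $R[x_1,\dots,x_n]$ is hopfian and $R[x_1,\dots,x_{n+1}]$ is not.
\end{prop}

\begin{proof}
Let $N=\max(n,4)$, $m=2^N$ and $O=O_m$. Consider the Clifford algebra on $N$ anticommuting generators of square $-1$, with its standard basis. Left multiplication by the first $n$ generators gives anticommuting signed permutation matrices $J_1,\dots,J_n$ of size $m$, with $J_i^2=-1$. The matrices $J_i$ and $J_iJ_j$ $(i\neq j)$ are skew-symmetric, so $z,J_1z,\dots,J_nz$ are orthonormal in $O^m$. Let $M$ be their orthogonal complement, a projective module of rank $r=m-n-1$. Then
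\[
M\oplus O^n\cong z^\perp,\qquad M\oplus O^{n+1}\cong O^m.
\]
Put $C=\Sym_O(O^r)$, $D=\Sym_O(M)$ and $R=T(D,C)$.

Choose an isomorphism $O^r\oplus O^{n+1}\to M\oplus O^{n+1}$. After precomposing with a matrix from $\mathrm{GL}_m(\Q)$, we may assume that modulo $\ker\eps$ it maps the first summand onto the first summand, and is the identity on the second. The induced map of symmetric algebras satisfies the hypothesis of Lemma \ref{lem_shift} with $|X|=n+1$. So $R[x_1,\dots,x_{n+1}]$ is not hopfian.

Suppose that $R[x_1,\dots,x_n]$ is not hopfian either. Write $O'=K_1\otimes O$ and $M'=K_1\otimes z^\perp$. Theorem \ref{thm_tower} gives a ring isomorphism
\[
\theta:O'[y_1,\dots,y_{m-1}]\to\Sym_{O'}(M').
\]
Both sides are graded domains with $O'$ in degree $0$, and their fields of fractions are purely transcendental over $\Q$, hence formally real. Units have degree $0$, so $\theta(K_1)\subseteq O'$. The components of highest degree in $\sum\theta(z_i)^2=1$ cannot cancel, so $\theta(z_i)\in O'$. The same applies to $\theta^{-1}$, and thus $\theta(O')=O'$.

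It follows that the $m-1$ elements $\theta(y_i)$ generate $\Sym_{O'}(M')$ as an $O'$-algebra, and still do so after their constant terms are removed. Their components of degree $1$ therefore generate $M'$. These components give $m-1$ continuous vector fields spanning every tangent space of the sphere of dimension $m-1\geq15$, which is impossible.
\end{proof}

The second example uses a completed symmetric algebra, as does Hamann's work \cite{Hamann} on cancellation for power series.

\begin{prop}
\label{prop_series}
There is a hopfian domain $H$ such that $H[[x]]$ is not hopfian.
\end{prop}

\begin{proof}
Let $A=T(O_3,O_3)$, take $z$ from the copy $S_0$ of $O_3$, and let $M=z^\perp\subseteq A^3$. Then $M\oplus A\cong A^3$. Since $z\equiv(1,0,0)$ modulo $I_0$, the module $M/I_0M$ is generated by two elements. The module $M$ is not, because $A\subseteq K_1\otimes O_3$ and the $2$-sphere is not parallelisable. Put
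\[
H=\prod_{i\geq0}\Sym_A^i(M),\qquad J=\prod_{i\geq1}\Sym_A^i(M).
\]
Then $H[[x]]\cong\prod_i\Sym_A^i(M\oplus A)\cong A[[x_1,x_2,x_3]]$. So $H$ is a domain, and the shift shows that $H[[x]]$ is not hopfian. As $M$ is finitely generated, $J^n=\prod_{i\geq n}\Sym_A^i(M)$.

If $a$ lies in the Jacobson radical of $A$, then $aI_0$ is an ideal of $B_0$ and $1+aI_0$ consists of units. The Jacobson radical of $B_0$ is zero, so $a=0$. Since $1+J$ consists of units, $J$ is the Jacobson radical of $H$.

Let $\phi$ be a surjective endomorphism of $H$. Then $\phi(J)\subseteq J$, so $\phi$ induces a surjective endomorphism $\sigma$ of $A=H/J$. By Theorem \ref{thm_tower} we have $\ker\sigma=P_j$ for some $j\geq0$, where $P_0=0$.

We claim that $\phi(P_j)=0$. Take $0\neq y\in I_0$. Since $A=P_j\oplus R_j$, there is a non-zero $f\in R_j$ with $\sigma(f)=y$. By \eqref{eqabsorb} we have $fP_j=P_j$, so each element of $\phi(P_j)$ is divisible by all powers of $\phi(f)\in y+J$. If such an element were non-zero, its lowest non-zero component would lie in $\bigcap_n y^n\Sym_A^i(M)$ for some $i$. But this intersection is zero, because $\Sym_A^i(M)$ is projective and $\bigcap_ny^nB_0=0$ by Krull's intersection theorem. The claim follows.

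Since $\phi^{-1}(J)=P_j+J$, we now have $\phi(J)=J$. Thus $\phi$ induces a $\sigma$-semilinear surjection of $M=J/J^2$ onto itself. If $j\geq1$, it factors through $M/I_0M$, and $M$ is generated by two elements, which is false. So $\sigma$ is an automorphism. The surjection $M\to M$ is then bijective, as $M$ is torsion-free of finite rank. Hence $\phi$ induces a bijection on every $J^i/J^{i+1}=\Sym_A^i(M)$, and is injective.
\end{proof}

\begin{prop}
\label{prop_matrix}
There is a hopfian ring $\Lambda$ such that $M_2(\Lambda)$ is not hopfian.
\end{prop}

\begin{proof}
Let $A=T(O_2,O_2)$, take $z$ from $S_0$, and let $L$ be the image of the idempotent
\[
e=\frac12\begin{pmatrix}1+z_1&z_2\\z_2&1-z_1\end{pmatrix}\in M_2(A).
\]
Rotation through a right angle conjugates $e$ to $1-e$, so $L\oplus L\cong A^2$. Put $\Lambda=\End_A(A\oplus L)$. Then $M_2(\Lambda)\cong M_4(A)$, which is not hopfian.

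The module $A\oplus L$ is a finitely generated projective generator. So every ideal of $\Lambda$ is $P\Lambda$ for an ideal $P$ of $A$, and $\Lambda/P\Lambda\cong\End_{A/P}(A/P\oplus L/PL)$ has centre $A/P$. Suppose that $\Lambda/P\Lambda\cong\Lambda$ with $P\neq0$. Then $A/P\cong A$, so $P\supseteq I_0$ by Theorem \ref{thm_tower}, and $L/PL\cong A/P$. Hence $\Lambda\cong M_2(A/P)$. The matrix units give a decomposition $A\oplus L\cong N\oplus N$, and taking exterior squares gives $L\cong N\otimes_AN$. This is impossible: on the real circle $L$ defines the M\"obius band, whereas the square of a real line bundle is trivial.
\end{proof}

\section{Concluding remarks}
\label{sec_remarks}

The special features of our counterexamples cannot be combined freely. A finitely generated commutative ring is noetherian, so the ring in Theorem \ref{thm_fg} has to be non-commutative. A domain of finite dimension is hopfian, and $\dim R[x]\leq 2\dim R+1$ by \cite{Seidenberg}. So the domain in the Main Theorem has to be of infinite dimension, and the ring in Proposition \ref{prop_chain} has to contain zero divisors.

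Commutative reduced rings of dimension $0$ are clean, so by \cite{DM} they yield no counterexample. In view of Proposition \ref{prop_chain}, only one value of the dimension is left undecided for reduced rings: \textit{is $R[x]$ hopfian whenever $R$ is a commutative reduced hopfian ring of dimension $1$?}

By \eqref{eqabsorb}, a tower contains non-zero elements divisible by every power of a non-unit, so it is never factorial. \textit{Is there a hopfian unique factorisation domain whose polynomial ring is not hopfian?}

Finally, the argument of Section \ref{sec_fg} gives no control over defining relations. \textit{Can the algebra in Theorem \ref{thm_fg} be chosen to be finitely presented?}

\end{document}
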